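\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N_0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
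\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Reducibility of the matrix weights of compact symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spherical functions of a fixed $K$-type on a compact symmetric pair $(U,K)$ determine a matrix weight in several variables. Koelink, van Pruijssen and Rom\'an proved that this weight is irreducible for the group case $\SU(n+1)$, $n\ge2$, and the standard representation. We decide irreducibility for every compact symmetric pair with $U$ simply connected and for every $K$-type.

In Part 1 we show that an irreducible weight can only come from a multiplicity free $K$-type, and we derive constraints on the commutant that require no formula for the weight. In Part 2 we determine the commutant for all multiplicity free $K$-types. It has dimension one or two, and we list the cases of dimension two. These all come from automorphisms of the pair. An example shows that further reductions occur when there are multiplicities.
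\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and history}
Let $(U,K)$ be a compact symmetric pair of rank $n$ and let $V$ be an irreducible representation of $K$. Under three conditions on the branching rules, Koelink, van Pruijssen and Rom\'an \cite{KPR} turn the spherical functions of type $V$ into matrix-valued orthogonal polynomials in $n$ variables. Their first condition is that $V$ induces to $U$ without multiplicities. Many such $V$ are known, see \cite{HP} for rank one, \cite{PP} for multiplicity free systems and \cite{HZZ} for Hermitian pairs.

A matrix weight is called reducible if a constant change of basis makes it block diagonal, see \cite{TZ,KR}. The orthogonal polynomials then split into families of smaller size. For the group case $\SU(2)$ the weight has exactly two irreducible blocks if $\dim V>1$ \cite{KPR1,KR}. For the group case $\SU(n+1)$, $n\ge2$, the weights for $V=S^k(\C^{n+1})$ are constructed in \cite{KPR}, and irreducibility is proved for $k=1$ \cite[\S6.4]{KPR}. Koelink and Liu \cite{KL} prove irreducibility for a family of $K$-types on the complex Grassmannians of rank two. These proofs use explicit expressions for the weight or the norms, and such expressions are not available in general.

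\subsection{Results}
We assume that $U$ is simply connected and that the pair is irreducible; see Remark \ref{rk:products} for products. Write $U=KAK$ and $M=Z_K(A)$. We call $V$ \emph{multiplicity free} if $V|_M$ is. This is equivalent to the first condition of \cite{KPR}, see \cite[\S2.1]{KPR} and \eqref{eq:inj} below. Definition \ref{def:weight} attaches a weight $W$ to every $V$. Under the conditions of \cite{KPR} it is the polynomial part of their weight, up to a diagonal change of basis.

Let $S$ be the set of $M$-types of $V$. Consider the automorphisms $\psi$ of $U$ that commute with the involution, fix $A$ pointwise and satisfy $V\circ\psi\cong V$. They induce a group $\Gamma$ of permutations of $S$.

\begin{theorem}\label{thm:main}
\textup{(a)} If $V$ is not multiplicity free, then $W$ is reducible.

\textup{(b)} If $V$ is multiplicity free, then $|\Gamma|\le2$ and $\Gamma$ spans the commutant of $W$. So $W$ is irreducible if $\Gamma=1$. Otherwise it is the sum of two irreducible weights, of sizes $\frac12(|S|\pm|S^\Gamma|)$.

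\textup{(c)} For multiplicity free $V$ we have $\Gamma\ne1$ exactly in the following cases.
\begin{enumerate}
\item[(i)] The representation $V$ is self-dual, $\dim V>1$, and $U/K$ is a group, a complex Grassmannian, $\mathrm{SO}(4m+2)/\U(2m+1)$, or $E_6/\Spin(10)\U(1)$.
\item[(ii)] The pair is $(\Spin(p+q),\Spin(p)\Spin(q))$ with $q-p=2m\ge2$, and $V=V_1\otimes V_2$, where the $m$-th coordinate of the highest weight of $V_2$ is non-zero. If $p$ is even, it is required in addition that the highest weight of $V_1$ or of $V_2$ has last coordinate zero.
\end{enumerate}
\end{theorem}

In particular the weights of \cite{KPR} are irreducible for all $k$ when $n\ge2$. Section \ref{sec:examples} spells out the theorem for all group cases and all symmetric spaces of rank one.

The proof uses neither a formula for $W$ nor a classification of the multiplicity free $K$-types. In Part 1 we first show that an element of the commutant acts on the restrictions to $A$ of the spherical functions by a \emph{constant} matrix. We then compare the norms of monic spherical functions of consecutive degrees. This idea is due to Koelink and Rom\'an \cite{KR}, who apply it to the explicitly known norms for $\SU(2)$. The observation that makes it work in general is that the quotient of consecutive norms is a rational function which, \emph{modulo squares}, is given by Weyl's dimension formula. In Part 2 this separates the $M$-types for most pairs. For the other pairs we add an argument with a cyclic vector for the coefficients of the radial Casimir operator.

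\subsection{Outlook}
Theorem \ref{thm:main} does not give the number of blocks when $V|_M$ has multiplicities. The natural guess is that the commutant is then generated by the automorphisms above and the transposition used for part (a). Proposition \ref{prop:exotic} disproves this guess, and we leave the determination of that commutant open.

\part{Generalities on the commutant of the weight}

\section{Matrix-valued spherical functions}

For the structure theory and the tables of symmetric pairs we refer to \cite{He,Kn}. Let $\theta$ be the involution, so $K=U^\theta$, and let $\fk\oplus\fp$ be the corresponding decomposition of the Lie algebra. Let $\ft=\ft_M\oplus\fa$ be the Lie algebra of a maximal torus $T\supset A$, and let $G$ be the complexification of $U$. We fix compatible positive systems for the roots and for the restricted roots $\Sigma$, and put $\fn=\bigoplus_{\alpha\in\Sigma^+}\fg_\alpha$. Characters of $A$ are ordered by $\nu'\le\nu$ if $\nu-\nu'\in\N\Sigma^+$.

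We have $M=M_0(M\cap A)$, where $M_0$ is the identity component and $M\cap A$ is central. An $M$-type is identified with its highest weight, a character of $T\cap M$. In the irreducible $U$-module $V_\lambda$, the subspace $V_\lambda^{\fn}$ is the weight space for the largest weight $\nu=\lambda|_A$ of $A$. It is the irreducible $M$-module $\sigma=\lambda|_{T\cap M}$, and we write $\lambda=(\sigma,\nu)$. Since $V_\lambda^\fn$ generates $V_\lambda$ under $K$, restriction gives an injection
\begin{equation}\label{eq:inj}
\Hom_K(V_\lambda,V)\hookrightarrow\Hom_M(V_\lambda^\fn,V).
\end{equation}
By the Cartan--Helgason theorem the characters of $T$ that are trivial on $T\cap M$ have a basis $\lambda_1,\dots,\lambda_n$, and $\Lambda^+=\bigoplus\N\lambda_i$ is the set of spherical highest weights. No fundamental weight occurs in two of the $\lambda_i$. The corresponding zonal spherical functions $\phi_i$ freely generate the algebra $E^0$ of $K$-biinvariant regular functions.

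\subsection{The matrix weight}
Denote the action of $K$ on $V$ by $\pi$. Let $E$ be the $E^0$-module of regular functions $F\colon G\to\End(V)$ with $F(k_1gk_2)=\pi(k_1)F(g)\pi(k_2)$. Such a function is determined by $F|_A$, a Laurent polynomial with values in $\End_M(V)$. The Peter--Weyl decomposition $E=\bigoplus E_\lambda$ is orthogonal for $\int_U\tr(F^*F')\,du$.

\begin{lemma}\label{lem:eval}
Let $a\in A_\C$ be regular, i.e.\ $e^{2\alpha}(a)\ne1$ for all $\alpha\in\Sigma$. Then evaluation at $a$ maps $E$ onto $\End_M(V)$.
\end{lemma}

\begin{proof}
The orbit $K_\C aK_\C$ is closed \cite{Ri}. If $k_1a=ak_2$ with $k_i\in K_\C$, then applying $\theta$ shows that $k_1$ centralizes $a^2$. The centralizer of $a^2$ is connected because $G$ is simply connected, so it centralizes $A$. Hence $k_1=k_2\in M_\C$. Every element of $\End_M(V)$ thus defines an equivariant regular function on the orbit. Extend it to $G$ and average over $K\times K$.
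\end{proof}

For $F\in E_\lambda$ let $\phi_i*F$ be the component of $\phi_iF$ in $E_{\lambda+\lambda_i}$. The other components have lower highest weights. Let $\cB_\lambda$ be the orthogonal complement of $\sum_i\phi_i*E_{\lambda-\lambda_i}$ in $E_\lambda$, and put $\cB=\bigoplus\cB_\lambda$. By induction on $\lambda$, the space $\cB$ generates $E$ over $E^0$. It is finite dimensional by Hilbert's finiteness theorem for covariants, applied to $\bigoplus V_\lambda\otimes V_\lambda^*$ with the Cartan product.

\begin{definition}\label{def:weight}
The weight of type $V$ is $W=\bigl(\tr(F_i^*F_j)\bigr)_{i,j}$, where $(F_i)$ is an orthonormal basis of $\cB$. Its commutant $\cC\subset\End(\cB)$ is the $*$-algebra of matrices that commute with $W(u)$ for all $u\in U$.
\end{definition}

The entries of $W$ are polynomials in $\phi_1,\dots,\phi_n$. Since $\int_UW\,du=I$, subspaces that are orthogonal for all $W(u)$ are orthogonal. So the block decompositions of $W$ by arbitrary constant matrices correspond to orthogonal projections in $\cC$, cf.\ \cite{KR,TZ}.

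Suppose that $V$ is multiplicity free, $V=\bigoplus_{\sigma\in S}V^\sigma$. Then $\End_M(V)=\C^S$ has the orthogonal basis of projections $e_\sigma$, with $\|e_\sigma\|^2=\dim\sigma$. Let $P^+(V)$ be the set of $\lambda$ with $V\subset V_\lambda$. By \eqref{eq:inj}, $E_\lambda$ is spanned by $\Phi_\lambda(g)=j^*\pi_\lambda(g)j$, where $j\colon V\to V_\lambda$ is an isometric $K$-map. For $\lambda=(\sigma,\nu)\in P^+(V)$ we obtain from \eqref{eq:inj} and Schur orthogonality
\begin{equation}\label{eq:lead}
\Phi_\lambda|_A=c(\lambda)\,e^\nu e_\sigma+\text{terms with exponents}<\nu,\quad c(\lambda)>0,\qquad
\|\Phi_\lambda\|^2=\frac{(\dim V)^2}{\dim V_\lambda}.
\end{equation}
The next lemma identifies $W$ with the weight of \cite{KPR}. For multiplicity free systems it is known \cite{PP}.

\begin{lemma}\label{lem:well}
Let $V$ be multiplicity free. There are weights $b_\sigma=(\sigma,\nu_\sigma)$ such that $P^+(V)=\bigsqcup_{\sigma\in S}(b_\sigma+\Lambda^+)$. The $\Phi_{b_\sigma}$ form a basis of $\cB$. The square matrix $\Psi(a)$ with columns $\Phi_{b_\sigma}(a)/\|\Phi_{b_\sigma}\|\in\C^S$ is invertible for regular $a\in A_\C$.
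\end{lemma}

\begin{proof}
The algebra $\bigoplus V_\lambda$ with the Cartan product is factorial. The $K$-fixed vectors $f_i\in V_{\lambda_i}$ are pairwise coprime, because the $\lambda_i$ have no fundamental weight in common. Let $\lambda,\lambda'\in P^+(V)$ have the same $\sigma$, with embeddings $j,j'$. Write $\lambda-\lambda'=\sum(d_i-d_i')\lambda_i$ with $d_i,d_i'\in\N$ and $d_id_i'=0$. Then $f^{d'}j$ and $f^dj'$ are proportional. So $f^d$ divides $j$, and $\lambda-\sum d_i\lambda_i\in P^+(V)$.

The part of $P^+(V)$ with given $\sigma$ is therefore closed under coordinatewise minima. It is bounded below and stable under adding $\Lambda^+$, so it is empty or of the form $b_\sigma+\Lambda^+$. Cartan products are non-zero, so the $\Phi_{b_\sigma}$ form a basis of $\cB$. They generate $E$. By Lemma \ref{lem:eval} every $\sigma\in S$ occurs and $\Psi(a)$ is invertible.
\end{proof}

\subsection{Symmetries}\label{ss:sym}
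Let $\psi$ be as in the definition of $\Gamma$, and choose a unitary $u$ with $\pi(\psi k)=u\pi(k)u^{-1}$. The map $F\mapsto u^{-1}(F\circ\psi)u$ is $E^0$-linear and preserves $\tr(F^*F')$ pointwise. It permutes the $E_\lambda$ by an additive map that fixes the $\lambda_i$. So it preserves $\cB$ and defines an element of $\cC$. For multiplicity free $V$ it sends $\Phi_{b_\sigma}$ to $\Phi_{b_{\sigma\circ\psi}}$. Thus $\Gamma\subset\cC$ as a group of permutation matrices. For $\SU(2)$ this gives the symmetry found in \cite{KPR1}.

We also need a Chevalley involution adapted to $\theta$, cf.\ \cite{Ad}.

\begin{lemma}\label{lem:chev}
There is an involution $C$ of $U$ that commutes with $\theta$, inverts $A$, and sends every representation of $U$ or $K$ to its dual.
\end{lemma}

\begin{proof}
Let $T'$ be a maximal torus of $U$ containing one of $K$. Write $\theta=\mathrm{Ad}(h)\theta_0$, where $\theta_0$ preserves a pinning, $h\in T'$ is fixed by $\theta_0$ and $h^2$ is central. The Chevalley involution $C$ of this pinning inverts $T'$ and commutes with $\theta_0$ and $\mathrm{Ad}(h)$. By the theory of Cayley transforms, one obtains a maximal abelian subspace of $\fp$ from $\ft'\cap\fp$ by adding a line in each plane $(\fg_\beta+\fg_{-\beta})\cap\fp$, for suitable strongly orthogonal non-compact imaginary roots $\beta$. In each plane take the line on which $C=-1$. Finally conjugate this subspace to $\fa$ by $K$.
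\end{proof}

In particular, if $V$ is self-dual, then $\psi=\theta C$ shows that $\sigma\mapsto\sigma^*$ belongs to $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We use Gelfand's trick. Choose an antiunitary $\kappa$ on $V$ with $\kappa\pi(k)\kappa^{-1}=\pi(Ck)$. Then $x^t=\kappa^{-1}x^*\kappa$ is an isometric involutive anti-automorphism of $\End(V)$. Put $F^t(g)=F(Cg^{-1})^t$. This \emph{transposition} preserves every $E_\lambda$, and $F^t(a)=F(a)^t$ on $A$. So it is $E^0$-linear, preserves $\cB$ and lies in $\cC$. If it were scalar on $\cB$, then $x\mapsto x^t$ would be the identity on $\End_M(V)$ by Lemma \ref{lem:eval}. This forces $\End_M(V)$ to be commutative.
\end{proof}

\section{The commutant in the multiplicity free setting}

From here until Section \ref{sec:examples} we assume that $V$ is multiplicity free. An element $Y\in\cC$ extends $E^0$-linearly to $E$. For regular $a$ we have $(YF)(a)=\widehat Y(a)F(a)$, where $\widehat Y=\Psi Y\Psi^{-1}$.

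\begin{proposition}\label{prop:const}
The function $\widehat Y$ is constant.
\end{proposition}

\begin{proof}
We may assume $Y=Y^*$. For regular $a\in A$ the map $\Psi(a)W(a)^{-1/2}$ is unitary, so $\widehat Y(a)$ is self-adjoint with the same norm as $Y$. By Lemma \ref{lem:well} the rational function $\widehat Y$ can only have poles along components of the hypersurfaces $e^{2\alpha}=1$. Each component meets $A$ in a Zariski dense subset, so boundedness on $A$ excludes these poles. Hence $\widehat Y$ is a Laurent polynomial.

Let $s\mapsto s^\eta$ be a strictly dominant cocharacter of $A$, let $a\in A$, and put $n_\sigma=\nu_\sigma(\eta)$. By \eqref{eq:lead},
\[
\Psi(as^\eta)=\bigl(D+O(s^{-1})\bigr)\operatorname{diag}(s^{n_\sigma}),\qquad s\to\infty,
\]
with $D$ diagonal and invertible. This has the following consequence for any constant matrix $Y'$: if $s^{-k}(\Psi Y'\Psi^{-1})(as^\eta)$ has a limit $L$, then
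\begin{equation}\label{eq:raise}
L_{\sigma'\sigma}=0\quad\text{unless}\quad n_{\sigma'}-n_\sigma=k.
\end{equation}
Write $\widehat Y(as^\eta)=\sum_{|l|\le k}L_ls^l$, and suppose that $k>0$ and $L_k\ne0$. Then $L_k$ satisfies \eqref{eq:raise}. Composition with $\theta$ permutes the $\Phi_{b_\sigma}$, so $\Psi(x^{-1})=\Psi(x)J$ on $A_\C$ for a constant matrix $J$. Hence
\[
\widehat Y(as^{-\eta})=(\Psi JYJ^{-1}\Psi^{-1})(a^{-1}s^\eta),
\]
and $L_{-k}$ satisfies \eqref{eq:raise} as well. But $L_{-k}=L_k^*$ by self-adjointness on $|s|=1$, a contradiction. So $\widehat Y$ is invariant under all strictly dominant cocharacters, and these generate $A$.
\end{proof}

From now on we identify $Y$ with the constant $\widehat Y\in\End(\C^S)$, and write $Ye_\sigma=\sum Y_{\sigma'\sigma}e_{\sigma'}$.

\subsection{Orthogonality}
Let $\mathbb F_2[z^{\mathbb R}]$ be the group algebra of $\mathbb R$ over the field with two elements. It is an integral domain, and a bar denotes the substitution $z\mapsto z^{-1}$. For an indivisible $\alpha\in\Sigma^+$ and an $M$-type $\sigma$ define
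\[
Z_\alpha(\sigma)=\sum_{\beta|_\fa=\alpha}z^{\langle\sigma+\rho_M,\beta\rangle}
+\sum_{\beta|_\fa=2\alpha}z^{\langle\sigma+\rho_M,\beta\rangle/2}\ \in\ \mathbb F_2[z^{\mathbb R}].
\]
Here $\beta$ runs over roots of $\fg$, and $\rho_M$ is the half sum of the positive roots of $\fm$.

\begin{proposition}\label{prop:mod2}
Let $Y\in\cC$ and $Y_{\sigma'\sigma}\ne0$. Then $\sigma$ and $\sigma'$ agree on $M\cap A$, and $Z_\alpha(\sigma)=Z_\alpha(\sigma')$ for all indivisible $\alpha\in\Sigma^+$.
\end{proposition}

We first record a rationality property of the leading coefficients.

\begin{lemma}\label{lem:rational}
For fixed $\sigma$ and $i$, the quotient $c(\lambda+\lambda_i)/c(\lambda)$ is a rational function of $\lambda\in b_\sigma+\Lambda^+$.
\end{lemma}

\begin{proof}
We recall why $\tr(D\Phi_\lambda)(e)$ is a polynomial in $\nu$ for $D$ in the enveloping algebra $\mathcal U(\fg)$. Averaging over $K$, we may assume that $D$ is $K$-invariant. Then $j^*\pi_\lambda(D)$ is a multiple of $j^*$. Write $D\equiv\sum u_lH_l$ modulo $\mathcal U(\fg)\fn$, with $u_l\in\mathcal U(\fk)$ and $H_l\in\mathcal U(\fa)$. Evaluating on $V_\lambda^\fn$ shows that the multiple is $\sum\nu(H_l)\tr(e_\sigma\pi(u_l))/\dim\sigma$.

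The Casimir operator $\Omega$ acts on $E_\lambda$ by $\omega(\lambda)=|\lambda+\rho|^2-|\rho|^2$. The product $\phi_i\Phi_\lambda$ is a combination of the $\Phi_{\lambda+\gamma}$, with $\gamma$ a weight of $V_{\lambda_i}$, and $\omega(\lambda+\gamma)<\omega(\lambda+\lambda_i)$ for $\gamma\ne\lambda_i$. So the coefficient $r(\lambda)$ of $\Phi_{\lambda+\lambda_i}$ satisfies
\[
r(\lambda)I=\Bigl(\prod_{\gamma\ne\lambda_i}\frac{\Omega-\omega(\lambda+\gamma)}{\omega(\lambda+\lambda_i)-\omega(\lambda+\gamma)}\Bigr)(\phi_i\Phi_\lambda)(e).
\]
This is rational in $\nu$ by the Leibniz rule and the first paragraph. By \eqref{eq:lead}, $r(\lambda)$ is a non-zero constant times $c(\lambda)/c(\lambda+\lambda_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mod2}]
Let $E(\nu)$ be the span of the $\Phi_\lambda$ with $\lambda|_A=\nu$. By \eqref{eq:lead}, $\bigoplus_{\nu'\le\nu}E(\nu')$ consists of the $F\in E$ all of whose exponents on $A$ are $\le\nu$. The constant matrices $Y$ and $Y^*$ preserve these spaces. By orthogonality they preserve each $E(\nu)$.

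Let $P_{\sigma,\nu}=\Phi_{(\sigma,\nu)}/c(\sigma,\nu)$. Comparing leading terms gives $YP_{\sigma,\nu}=\sum_{\tau}Y_{\tau\sigma}P_{\tau,\nu}$. In particular $(\sigma',\nu)\in P^+(V)$ whenever $(\sigma,\nu)\in P^+(V)$, and both $\sigma$ and $\sigma'$ agree with $\nu$ on $M\cap A$. The adjoint of $Y$ on $E$ is given by its adjoint on $\C^S$. Computing $\langle YP_{\sigma,\nu},P_{\sigma',\nu}\rangle$ in two ways therefore yields
\[
\|P_{\sigma,\nu}\|^2/\dim\sigma=\|P_{\sigma',\nu}\|^2/\dim\sigma'.
\]
By \eqref{eq:lead}, the rational function $R(\nu)=\dim V_{(\sigma,\nu)}/\dim V_{(\sigma',\nu)}$ equals a constant times $c(\sigma',\nu)^2/c(\sigma,\nu)^2$ on the Zariski dense set $\nu_\sigma+\Lambda^+$. By Lemma \ref{lem:rational}, each $R(\nu+\lambda_i)/R(\nu)$ is the square of a rational function.

The hyperplanes along which $R$ has odd order thus form a finite set that is invariant under translation by all the $\lambda_i$. Such a set is empty. By Weyl's dimension formula, the order of $R$ along $\langle\nu+\rho,\alpha\rangle=-x$ is congruent modulo $2$ to the coefficient of $z^x$ in $Z_\alpha(\sigma)+Z_\alpha(\sigma')$.
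\end{proof}

\subsection{Differential operators}
For $\alpha\in\Sigma^+$ let $(X_i)$ be an orthonormal basis of $\fk_\alpha=\fk\cap(\fg_\alpha+\fg_{-\alpha})$. Put
\[
\Omega_\alpha=\sum_i\pi(X_i)\pi(X_i)^*,\qquad B_\alpha x=\sum_i\pi(X_i)\,x\,\pi(X_i)^*,\quad x\in\End_M(V).
\]
Let $\Omega_M$ be the Casimir operator of $\fm$ on $V$, and write $e^\alpha=e^{i\vartheta_\alpha}$ on $A$. For any $V$ the radial part of $\Omega$ is
\begin{equation}\label{eq:radial}
\Omega F=\Omega^0F+\Omega_MF+\sum_{\alpha\in\Sigma^+}\frac{\Omega_\alpha F+F\Omega_\alpha-2\cos\vartheta_\alpha\,B_\alpha F}{\sin^2\vartheta_\alpha},
\end{equation}
where $\Omega^0$ is the scalar radial Laplacian \cite[Prop.~9.1.2.11]{Wa}. On $\C^S$ the operators $\Omega_M$ and $\Omega_\alpha$ are diagonal, and $B_\alpha$ is self-adjoint.

Let $\cC_0$ be the algebra of elements of $\cC$ that commute with $\Omega$, and let $\cA$ be the commutant of $\cC_0$ in $\End(\C^S)$.

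\begin{lemma}\label{lem:C0}
If $\dim\cC_0\le2$, then $\cC=\cC_0$.
\end{lemma}

\begin{proof}
Let $Y=Y^*\in\cC$. By Proposition \ref{prop:const} and \eqref{eq:radial}, $i[\Omega,Y]$ acts pointwise by self-adjoint matrices. It preserves $\cB$, so it belongs to $\cC$. Thus $[\Omega,\cdot\,]$ is a derivation of $\cC$, and it is the commutator with a self-adjoint element of $\cC$. So $\cC_0$ contains a maximal commutative $*$-subalgebra of $\cC$. Hence $\cC$ is commutative and equal to $\cC_0$, or it is the algebra of $2\times2$ matrices. The latter is impossible, since $\cC$ preserves the line $\{F(e)\mid F\in E\}=\C I$ in $\C^S$.
\end{proof}

\begin{lemma}\label{lem:A}
The algebra $\cA$ contains $\Omega_M$. Let $\alpha\in\Sigma^+$ be indivisible. If $2\alpha\notin\Sigma$, then $\cA$ contains $\Omega_\alpha$ and $B_\alpha$. If $2\alpha\in\Sigma$, it contains $B_\alpha$, $\Omega_{2\alpha}+B_{2\alpha}$ and $\Omega_\alpha+\frac12\Omega_{2\alpha}$.
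\end{lemma}

\begin{proof}
By Lemma \ref{lem:eval}, $\cC_0$ commutes with the values of the order zero part of \eqref{eq:radial}. With $\vartheta=\vartheta_\alpha$, the contribution of $\alpha$ and $2\alpha$ to this part is twice
\[
\frac{\Omega_\alpha-\frac12B_{2\alpha}}{\sin^2\vartheta}-\frac{\cos\vartheta}{\sin^2\vartheta}B_\alpha+\frac{\Omega_{2\alpha}+B_{2\alpha}}{\sin^22\vartheta}.
\]
The scalar functions occurring here, for all indivisible $\alpha$, and the constant function are linearly independent.
\end{proof}

Call $\sigma'$ an \emph{$\alpha$-neighbour} of $\sigma$ if $(B_\alpha)_{\sigma'\sigma}\ne0$. This means that $\pi(\fk_\alpha)V^\sigma$ is not orthogonal to $V^{\sigma'}$. The relation is symmetric, and it implies $\sigma'=\sigma+\gamma$ for a weight $\gamma$ of the $M$-module $\fk_\alpha\otimes\C\cong\fg_\alpha$. These weights have distinct restrictions to $\ft_M$. Since $\fk=\fm\oplus\bigoplus\fk_\alpha$ and $V$ is irreducible, the resulting graph on $S$ is connected. By Lemma \ref{lem:A}, for every $\alpha\in\Sigma^+$ some $B'_\alpha\in\cA$ agrees with $B_\alpha$ off the diagonal. This proves the following.

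\begin{corollary}\label{cor:diag}
Every diagonal element of $\cC_0$ is scalar.
\end{corollary}

\part{The classification}

We call $\sigma,\sigma'\in S$ \emph{linked} if $\sigma\ne\sigma'$ and $Y_{\sigma'\sigma}\ne0$ for some $Y\in\cC_0$. By Proposition \ref{prop:mod2}, linked $M$-types have the same $Z_\alpha$ and agree on $M\cap A$. So they differ on $M_0$. In the formulas for $Z_\alpha$ we rescale the exponents as convenient. For a factor $\su(2)$ of $\fm$ we write $J=j+\frac12$, where $j$ is the spin of $\sigma$.

\section{Pairs with only irreducible weights}

\begin{proposition}\label{prop:rigid}
If the pair is not one of those named in Theorem \ref{thm:main}(c), then $\cC_0=\C$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:diag} it suffices to show that no $M$-types are linked. We go through Cartan's list. Through the low rank isomorphisms, $\SU(4)/\Sp(2)$ and $\mathrm{SO}(8)/\U(4)$ are counted as real Grassmannians.

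\emph{Split pairs} (AI, CI, EI, EV, EVIII, FI, G, and BDI with $q-p\le1$). Here $M_0$ is trivial.

\emph{BDI with $q-p\ge2$.} Here $\fm=\so(q-p)$. Let $s_k$ be the coordinates of $\sigma+\rho_M$. For a short restricted root,
\begin{equation}\label{eq:so}
Z_\alpha=(q-p)+\sum_k(z^{s_k}+z^{-s_k}).
\end{equation}
The $|s_k|$ are distinct. So $Z_\alpha$ determines $\sigma|_{M_0}$ if $q-p$ is odd, which is the case at hand. If $q-p$ is even, it determines $\sigma|_{M_0}$ up to the sign of the last coordinate.

\emph{AII and $\mathrm{SO}(4m)/\U(2m)$ outside the two cases just mentioned, and EVI.} Here $\fm$ is a sum of at least three copies of $\su(2)$. For any two of them, some $\fg_\alpha$ is the tensor product of their standard representations. The largest exponent of this $Z_\alpha$ is $J_i+J_k$. These sums determine all the $J_i$.

\emph{EIV, EVII, EIX.} Here $\fm=\so(8)$, and all three $8$-dimensional representations occur among the $\fg_\alpha$. By \eqref{eq:so}, a linked $M$-type would arise from $\sigma$ by each of the three transpositions of the outer nodes of $D_4$. Then the three outer labels are equal, and the two types agree on $M_0$.

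\emph{FII.} Here $\fm=\so(7)$ and $\sigma+\rho_M=(s_1,s_2,s_3)$ with $s_1>s_2>s_3>0$. The exponents in $Z_\alpha$ are $0$, $\pm s_k$ and $\pm s_1\pm s_2\pm s_3$. The three largest are $s_1+s_2+s_3$, $s_1+s_2-s_3$ and $s_1$. Each occurs once, and together they determine $\sigma$.

\emph{CII}, with $K=\Sp(p)\times\Sp(q)$ and $p\le q$. Here $M=\Sp(1)^p\times\Sp(q-p)$. Let $s_1>s_2>\dots>0$ be the coordinates of $\sigma+\rho_M$ for the last factor. The root in the $i$-th coordinate direction gives
\[
Z_\alpha=1+(z^{J_i}+z^{-J_i})\Bigl(1+\sum_k(z^{s_k}+z^{-s_k})\Bigr).
\]
This determines the $s_k$ once $J_i$ is known, and it determines $J_i$ if $p=q$. If $2\le p<q$, its largest exponent is $J_i+s_1$, while the roots of multiplicity four give $J_i+J_k$. These numbers determine the $J_i$.

Let $p=1<q$. Then $\Omega_M+\Omega_\alpha+\Omega_{2\alpha}$ is scalar, so $\Omega_{2\alpha},B_{2\alpha}\in\cA$ by Lemma \ref{lem:A}. The operator $B_{2\alpha}$ changes only $j$, and by at most $1$. For $x\ne0$ let $B^{(x)}\in\cA$ be its part that changes the eigenvalue of $\Omega_M$ by $x$. The number $x$ determines $j$ before and after the step, so $B^{(x)*}B^{(x)}$ is diagonal. Hence linked types have the same $j$ as soon as one of them has a $2\alpha$-neighbour other than itself. If $\sigma$ has no such neighbour, then $V^\sigma$ is a module for $\su(2)\oplus\fk_{2\alpha}\cong\su(2)\oplus\su(2)$ on which the diagonal $\su(2)$ acts isotypically. Its constituents have spins $(j,0)$ or $(0,j)$. So $\Omega_{2\alpha}$ acts on it by a fixed positive multiple of $j(j+1)$, and again linked types have the same $j$.

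\emph{EII.} Here $\fk=\su(6)\oplus\su(2)$ and $M\cong\U(1)^2\times(\mathbb Z/2)^2$. The algebra $\ft_M$ is the centre of the Levi subalgebra of $\su(6)$ with three blocks of size two. The $Z_\alpha$ give $|\langle\sigma,\gamma\rangle|$ for $\gamma$ in a root system of type $A_2$, so linked types are opposite on $M_0$. The centre of $U$ has order three, lies in $M_0$ and acts on $V=V_1\otimes V_2$ by scalars. If there are linked types, it therefore acts trivially, while $V_1$ is non-trivial. Then the weights of $V_1$ include the roots of $\su(6)$ or the weights of $\bigwedge^3\C^6$. Six of the former and eight of the latter vanish on $\ft_M$. But $V$ is multiplicity free, so its $\ft_M$-weight spaces have dimension at most $|M/M_0|=4$. This is a contradiction.
\end{proof}

\section{The remaining pairs}

\subsection{A cyclic vector}
Call $\xi\in i\ft_M$ \emph{admissible} if it is strictly dominant for $\fm$ and satisfies the following condition: for each $\alpha\in\Sigma^+$, the $\ft_M$-weights of $\fg_\alpha$ that are negative on $\xi$ have equal length and differ pairwise by roots of $\fm$. The \emph{height} of $\sigma$ is $\sigma(\xi)$.

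\begin{lemma}\label{lem:cyclic}
If $\xi$ is admissible, the $e_\sigma$ of maximal height generate the $\cA$-module $\C^S$.
\end{lemma}

\begin{proof}
We use downward induction on the height. Let $\sigma$ not have maximal height. Its highest weight vector is then not killed by all positive eigenspaces of $\mathrm{ad}\,\xi$ in $\fk_\C$, although it is killed by those in $\fm_\C$. So $\sigma$ has an $\alpha$-neighbour $\tau$ of greater height, for some $\alpha$.

The $\alpha$-neighbours of $\tau$ of smaller height than $\tau$ are of the form $\tau+\gamma$ with $\gamma(\xi)<0$. The numbers $|\tau+\rho_M+\gamma|^2$ are distinct, by admissibility and since $\tau+\rho_M$ is regular. So a spectral projection of $\Omega_M$ maps $B'_\alpha e_\tau$ to a non-zero multiple of $e_\sigma$ plus terms of height at least $\tau(\xi)$. The induction hypothesis applies to these terms.
\end{proof}

\begin{proposition}\label{prop:flip}
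For the pairs named in Theorem \ref{thm:main}(c) we have $\dim\cC_0\le2$. If equality holds, then $V$ is as in (i) or (ii).
\end{proposition}

We may assume $\dim V>1$. In each case we find a $\sigma$ such that $e_\sigma$ is cyclic for $\cA$, so that $Y\in\cC_0$ is determined by $Ye_\sigma$. It then suffices to show that at most one $\sigma'$ is linked to $\sigma$, and that its existence implies the condition on $V$.

\subsection{Real Grassmannians}
Let $q-p=2m\ge2$. Take $\xi=(\xi_1,\dots,\xi_m)$ with $\xi_1>\dots>\xi_m>0$, which is admissible. The top eigenspace of $\xi$ in $V$ is irreducible under the centralizer of $\xi$, which is spanned by $\ft_M$ and the $\fk_\alpha$ of dimension one. So the types of maximal height are connected through these $\alpha$. For such an $\alpha$ each type has at most one $\alpha$-neighbour. Hence every $e_\sigma$ of maximal height is cyclic.

The restriction of such a $\sigma$ to $M_0$ is $(\mu_1,\dots,\mu_m)$, the first $m$ coordinates of the highest weight of $V_2$. By \eqref{eq:so} a linked $\sigma'$ restricts to $(\mu_1,\dots,\mu_{m-1},-\mu_m)$. So it is unique, and $\mu_m\ne0$. This settles the case that $p$ is odd.

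Let $p$ be even. We complete $\ft_M$ to a Cartan subalgebra of $\fk$ by one of its centralizer $\so(p)\oplus\so(p)$, with coordinates $a_1,\dots,a_{p/2}$ and $b_1,\dots,b_{p/2}$. The $\Omega_\alpha$ for $\alpha=\varepsilon_{2i-1}\mp\varepsilon_{2i}$ act on weight vectors by a fixed multiple of $(a_i\pm b_i)^2$. Choose $\sigma$ such that the highest weight vector of $V$, of weight $(a;b,\mu_1,\dots,\mu_m)$, has a component in $V^\sigma$. By Lemma \ref{lem:A} these $\Omega_\alpha$ have the same values on $\sigma$ and $\sigma'$. So $V$ has a weight $(a';b',\mu_1,\dots,-\mu_m)$ with $(a_i'\pm b_i')^2=(a_i\pm b_i)^2$. It has the same length as the highest weight, so the two are conjugate under the Weyl group of $K$. This group preserves the product of all coordinates. As $a_i'b_i'=a_ib_i$, the product equals its negative. So some coordinate vanishes, which is the condition in (ii).

\subsection{Groups and Hermitian pairs}
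In the other cases we choose $\xi$ admissible and regular in $\fk$, and such that it separates the $\ft_M$-weights of $V\oplus V^*$. Let $\mu$ and $\mu^*=-w_0\mu$ be the highest weights of $V$ and $V^*$ for the positive system of $\fk$ defined by $\xi$. There is only one type $\sigma$ of maximal height, so $e_\sigma$ is cyclic. Complex conjugation identifies the commutants for $V$ and $V^*$, so we may interchange the two. Except for the projective spaces, we use this to arrange $\mu(\xi)\ge\mu^*(\xi)$.

\begin{lemma}\label{lem:dual}
Suppose that $\mu(\xi)\ge\mu^*(\xi)$ and that $\sigma'\in S$ is dual to $\sigma$ on $M_0$. Then $\delta=\mu-\mu^*$ vanishes on $\ft_M$, and $V^{\sigma'}$ contains the lowest weight vector of $V$.
\end{lemma}

\begin{proof}
The weight $-\mu|_{\ft_M}$ occurs in $V^{\sigma'}$, so $\mu|_{\ft_M}$ occurs in $V^*$. Hence $\mu(\xi)=\mu^*(\xi)$, and both claims follow from the choice of $\xi$.
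\end{proof}

Dual $M$-types have the same $Z_\alpha$. In each of the next four cases we show that a linked $\sigma'$ is dual to $\sigma$ on $M_0$, hence unique, and that $\delta=0$.

\subsubsection*{The group case}
Here $M$ is a maximal torus of $K$, and every regular $\xi$ is admissible. The $Z_\alpha$ give $|\langle\sigma,\gamma\rangle|$ for all roots $\gamma$ of $K$. Since the root system is irreducible, $\sigma'=-\sigma$. Lemma \ref{lem:dual} gives $\delta=0$.

\subsubsection*{The case $\mathrm{SO}(4m+2)/\U(2m+1)$, $m\ge2$}
Here $\fm=\mathfrak u(1)\oplus\su(2)^m$. Let $\xi$ have the eigenvalues
$\xi_0\gg\xi_1>\dots>\xi_m>-\xi_m>\dots>-\xi_1$ on $\C^{2m+1}$, where $\xi_0$ is its component in $\mathfrak u(1)$. This is admissible. Write $u$ for the $\mathfrak u(1)$-weight of an $M$-type. For $\sigma$ we have $u=\mu_1\ge-\mu_{2m+1}$, so $u>0$. The short roots give
\[
Z_\alpha=1+(z^u+z^{-u})(z^{J_i}+z^{-J_i}),
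\]
with largest exponent $|u|+J_i$. The roots of multiplicity four in the other directions give $J_i+J_k$. So $|u|$ and the $J_i$ are determined, and $\sigma'$ is dual to $\sigma$. Now $\delta_k=\delta_{2m+2-k}$ by definition. Lemma \ref{lem:dual} gives $\delta_1=0$ and $\delta_{i+1}=\delta_{2m+2-i}$ for $1\le i\le m$. Hence $\delta=0$. The case $m=1$ is a complex projective space.

\subsubsection*{The case $E_6/\Spin(10)\U(1)$}
Here $\fm=\mathfrak u(1)\oplus\su(4)$. The two short root spaces are of the form $\C^4\oplus(\C^4)^*$, where a generator $\zeta$ of the centre of $\fm_\C$ acts by $\pm1$. The other root spaces have dimension six or one, and $\zeta$ kills them. Take $\xi$ generic, dominant and close to $\zeta$. This is admissible.

By \eqref{eq:so} the roots of multiplicity six determine the $\su(4)$-type up to duality. After dualizing $\sigma'$ if necessary, we may suppose that the two $\su(4)$-types are equal. Let $u,u'$ be the central weights. A short root gives $Z_\alpha(\sigma)=1+z^uQ+z^{-u}\overline Q$, where $Q$ has four distinct exponents with sum zero. Thus
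\[
(z^u+z^{u'})\bigl(Q+z^{-u-u'}\overline Q\bigr)=0.
\]
So either $u'=u$, or $u'=-u$ and $Q=\overline Q$. It follows that the original $\sigma'$ is dual to $\sigma$.

The $1$-eigenspace of $\zeta$ in $\fk_\C$ has dimension eight. So in the standard coordinates of $\so(10)$ for our positive system, $\zeta$ projects to $\varepsilon_1$. This eigenspace is the vector representation of $\so(8)$, with weights $\pm\varepsilon_2,\dots,\pm\varepsilon_5$. As an $\su(4)$-module it has no zero weight, so $\varepsilon_5$ is non-zero on $\ft_M\cap\su(4)$. The weight $\delta$ is fixed by $w_0$, so it is a multiple of $\varepsilon_5$ plus a character of $\fk$. By Lemma \ref{lem:dual} the multiple is zero, and the character vanishes on $\zeta$. Finally $\zeta\notin\so(10)_\C$, since $\varepsilon_1$ has only the eigenvalues $\pm\frac12$ on $\fp_\C$, whereas $\zeta$ centralizes $\fa$. Hence $\delta=0$.

\subsubsection*{Complex Grassmannians of rank at least two}
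Let $K=\mathrm S(\U(p)\times\U(q))$ with $p\le q$. We first fix notation for all $p\ge1$. Write weights as $(a_1,\dots,a_p;b_1,\dots,b_p,f_1,\dots,f_{q-p})$, modulo $(1,\dots,1)$. The group $M$ consists of the elements $\operatorname{diag}(h,h,g)$ of $K$ with $h\in\U(1)^p$ and $g\in\U(q-p)$. For an $M$-type put $t_i=\frac12(a_i+b_i)$, and let $s=f+\rho_M$. The roots $\varepsilon_i-\varepsilon_k$ give $|t_i-t_k|$. For $p<q$ we also have
\[
Z_{\varepsilon_i}=1+Q_i+\overline{Q_i},\qquad Q_i=\sum_kz^{s_k-t_i}.
\]
The element $H_i=E_{ii}-E_{p+i,p+i}$ spans $\fk_{2\varepsilon_i}\otimes\C$ and commutes with $M$. Hence $\Omega_{2\varepsilon_i}=B_{2\varepsilon_i}$ is a multiple of $\pi(H_i)^2$, and it lies in $\cA$. Take $\xi=\operatorname{diag}(x,x,y)$ with
\[
x_1>y_1>\dots>y_{q-p}>x_2>\dots>x_p.
\]
This is admissible.

Now let $p\ge2$ and $V=V_1\otimes V_2$. The operator $\pi(E_{12})\pi(E_{p+2,p+1})$ is nilpotent and lies in $\End_M(V)=\C^S$, so it vanishes. Therefore one of $V_1,V_2$ has dimension one. For the highest weight $\mu$ this means that one of $a_1-a_p$ and $b_1-b_p$ is zero and the other is positive. In particular $t_1\ne t_p$ for $\sigma$.

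After dualizing $\sigma'$ if necessary, $\sigma$ and $\sigma'$ have the same differences $t_i-t_k$. If $p<q$, put $D=Q_1(\sigma)+Q_1(\sigma')$. Both $D$ and $z^{t_1-t_p}D$ are fixed by the bar, so $D=0$. In either case the two types now agree on $M_0$, so the original $\sigma'$ is dual to $\sigma$.

Represent weights by vectors with sum zero. By Lemma \ref{lem:dual}, $\delta=(v;-v,0)$. All coordinates of $v$ have the same value $v_0$, because one of $V_1,V_2$ has dimension one. Since $\pi(H_i)^2\in\cA$, Lemma \ref{lem:dual} also gives $\mu(H_i)^2=\mu^*(H_i)^2$, while $\mu(H_i)-\mu^*(H_i)=2v_0$. If $v_0\ne0$, then $a_i-b_i=v_0$ for all $i$. This gives $a_1-a_p=b_1-b_p$, a contradiction. Hence $\delta=0$.

\subsubsection*{Complex projective spaces}
Let $p=1$ and $q\ge2$. Normalize weights by $a_1=0$, so $\mu=(0;\mu_1,\dots,\mu_q)$, and arrange $\mu_1\ge-\mu_q$. The $M$-types are the sequences $f$ that interlace $\mu$, with $b_1=|\mu|-|f|\in[\mu_q,\mu_1]$, where $|\cdot|$ is the sum of the coordinates. For $\sigma$ we have $b_1=\mu_1$ and $f=(\mu_2,\dots,\mu_q)$. Linked types have the same $b_1^2$. So a linked $\sigma'$ has $b_1=\mu_q=-\mu_1$ and $f=(\mu_1,\dots,\mu_{q-1})$, and it is unique.

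Put $l_k=\mu_k+\frac{q+1}2-k$, $R=\sum_kz^{l_k}$ and $r=\frac12(\mu_1-1)$. Then $Q_1(\sigma)=z^{-r}(R+z^{l_1})$ and $Q_1(\sigma')=z^r(R+z^{-l_1})$, so
\[
0=Z_{\varepsilon_1}(\sigma)+Z_{\varepsilon_1}(\sigma')=(z^r+z^{-r})(R+\overline R).
\]
If $\mu_1\ne1$, then $R=\overline R$ and $V$ is self-dual. Let $\mu_1=1$. In terms of matrix units of $\mathfrak{gl}_q$, the operator $\Omega_{\varepsilon_1}\in\cA$ is a multiple of $\sum_{k>1}(E_{1k}E_{k1}+E_{k1}E_{1k})$. This sum acts by $q-|\mu|$ on $V^\sigma$ and by $q+|\mu|$ on $V^{\sigma'}$. So $|\mu|=0$. As all $\mu_k$ lie in $\{0,\pm1\}$, $V$ is again self-dual. This completes the proof of Proposition \ref{prop:flip}.\qed

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
By Propositions \ref{prop:rigid} and \ref{prop:flip} and Lemma \ref{lem:C0} we have $\dim\cC\le2$, and $\cC=\C$ outside the cases (i) and (ii). Since $\Gamma\subset\cC$, we have $\Gamma=1$ outside these cases. We show that $\Gamma\ne1$ in both of them.

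In case (i), the ideal of $\fk$ generated by the centre of $\fm$ contains $[\fk,\fk]$. As $\dim V>1$, this centre acts non-trivially on some $\sigma\in S$. So the element $\sigma\mapsto\sigma^*$ of $\Gamma$ is non-trivial.

In case (ii), let $A$ consist of the rotations in the coordinate planes $(i,p+i)$, and let $r_k$ be the reflection in the $k$-th coordinate. Conjugation by $r_{p+q}$ and conjugation by $r_1r_{p+1}r_{p+q}$ commute with $\theta$ and fix $A$. Both change the sign of the last coordinate of an $M_0$-type, so they move $(\mu_1,\dots,\mu_m)$. The first preserves $V$ if $q$ is odd or if the highest weight of $V_2$ has last coordinate zero. The second preserves $V$ if the highest weight of $V_1$ has last coordinate zero.

A non-trivial permutation matrix $\gamma$ in the two-dimensional algebra $\cC$ has two eigenvalues, so it is an involution. Then $\cC=\C I\oplus\C\gamma$, which contains no other permutation matrices. The eigenspaces of $\gamma$ give the two irreducible blocks and their sizes.
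\end{proof}

\begin{remark}\label{rk:products}
For a product of pairs, $W$ is the tensor product of the weights of the factors. Integrating over all factors but one shows that $\cC$ is the tensor product of their commutants. So $W$ is irreducible if and only if all its factors are.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Groups and spaces of rank one}
In the group case $V$ is multiplicity free exactly when its weight spaces have dimension one. Combining the list of these representations \cite[Thm.~4.6.3]{Ho} with Theorem \ref{thm:main} gives the following.

\begin{corollary}
Let $K$ be simple and simply connected, let $U=K\times K$, and let $V$ be non-trivial. The weight is irreducible if and only if $V$ or $V^*$ is one of the following:
\begin{itemize}
\item $S^k(\C^{n+1})$ for $\SU(n+1)$, with $n\ge2$;
\item $\bigwedge^k\C^{n+1}$ for $\SU(n+1)$, with $2k\ne n+1$;
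\item a half-spin representation of $\Spin(4m+2)$;
\item a $27$-dimensional representation of $E_6$.
\end{itemize}
\end{corollary}

For spheres and complex projective spaces every $K$-type is multiplicity free.

\begin{corollary}
On $S^{2m}$ all weights are irreducible. On $S^{2m+1}$ the weight of type $(\mu_1,\dots,\mu_m)$ is irreducible if and only if $\mu_m=0$. On a complex projective space the weight is reducible if and only if $V$ is self-dual and $\dim V>1$. On a quaternionic projective space and on the Cayley plane the weight is irreducible if and only if $V$ is multiplicity free.
\end{corollary}

\subsection{A reduction that does not come from a symmetry}
Consider the group case $K=\SU(5)$, and let $V$ have highest weight $(3,1,1,0,0)$. Since $V$ is not self-dual, the automorphisms $\psi$ of Subsection \ref{ss:sym} are conjugations by elements of $M$, and they act trivially on $E$. Together with transposition they generate an algebra of dimension two.

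\begin{proposition}\label{prop:exotic}
For this $V$ we have $\dim\cC\ge3$.
\end{proposition}

\begin{proof}
By Schur--Weyl duality the zero weight space $V[0]$ is the second exterior power of the four-dimensional reflection representation of $S_5$. Let $x\in\End(V[0])\subset\End_M(V)$ be the Hodge star. It anticommutes with all reflections. Twice a root is not a weight of $V$, so under each root subalgebra $\su(2)$ the vectors of $V[0]$ have components of spins $0$ and $1$ only. The reflection acts on these by $+1$ and $-1$, so $x$ interchanges them. It follows that $B_\alpha x=0$, $\Omega_Mx=0$ and $\Omega_\alpha x+x\Omega_\alpha\in\C x$. Hence the orthogonal projection $\Pi$ of $\End_M(V)$ onto $\C x$ commutes with the operator \eqref{eq:radial}. It also commutes with the Weyl group and with multiplication by $\pi(M)$.

Let $F\in E_\lambda$. By these commutation properties $\Pi F|_A$ extends to a bounded, smooth, equivariant eigenfunction of $\Omega$ on the regular set of $U$. The singular set has codimension three, so it is removable for bounded solutions of this elliptic equation. Hence $\Pi E\subset E$.

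By \eqref{eq:inj}, the leading coefficient embeds $E_{(\sigma,\nu)}$ in $\End(V[\sigma])$. As in the proof of Proposition \ref{prop:mod2}, the constant self-adjoint map $\Pi$ therefore preserves $\bigoplus_\sigma E_{(\sigma,\nu)}$ for each $\nu$. It preserves each $\End(V[\sigma])$, and so each $E_\lambda$. Being $E^0$-linear and self-adjoint, it preserves $\cB$ and defines an element of $\cC$. On $\End_M(V)$ it has rank one, whereas both eigenspaces of transposition have dimension at least $15$. By Lemma \ref{lem:eval} it is not a combination of the identity and transposition.
\end{proof}

\end{document}
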